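# A Mader-type theorem for bricks and factor-critical graphs, and the conjectures of Norine–Thomas, Lovász and Favaron–Shi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call an edge of a $(k+1)$-connected $k$-factor-critical graph *critical* if deleting it destroys one of these two properties. We prove that every cycle of critical edges contains a vertex of degree $k+1$. It follows that more than two fifths of the vertices of a minimal brick are cubic, which proves a conjecture of Norine and Thomas. We then prove Lovász's conjecture that every minimal brick has two adjacent cubic vertices, and the conjecture of Favaron and Shi that every minimal $k$-factor-critical graph has minimum degree $k+1$.

## 1. Introduction

Graphs are finite and simple, $n$ is the number of vertices, and $k\ge1$ is an integer. A graph with $n>k$ is *$k$-factor-critical* if deleting any $k$ vertices leaves a graph with a perfect matching. A *brick* is a 3-connected 2-factor-critical graph. A brick, or a $k$-factor-critical graph, is *minimal* if it ceases to be one when any edge is deleted. A vertex is *cubic* if it has degree three.

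### Previous results

**The Norine–Thomas conjecture.** De Carvalho, Lucchesi and Murty [2] proved that every minimal brick has a cubic vertex. Norine and Thomas [16] proved that it has three, and conjectured that it has at least $\alpha n$ for an absolute constant $\alpha>0$. Lin, Zhang and Lu [13] obtained four cubic vertices. Bruhn and Stein [1] found $n/9$ vertices of degree at most four. As I recall it, Jiménez and Stein announced a bound of order $\sqrt n$ in their talk *Cubic vertices in minimal bricks*. The conjecture was known for average degree at least $4.6$ (Feng [7]), for solid bricks with $\alpha=2/5$ (He and Lu [11]), and for claw-free bricks (see Chen and Ma [4]).

**Lovász's conjecture.** Lovász conjectured that every minimal brick has two adjacent cubic vertices (see [4]). Chen, Feng and Lu [3] found two cubic vertices at distance at most two, and proved the conjecture for average degree at least $4.5$. The bipartite analogue, for minimal braces, was proved by Zhang and Wang [18]. Both conjectures on bricks are stated as open in [4] (November 2026).

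**The Favaron–Shi conjecture.** Favaron and Shi [6] asked in 1998 whether every minimal $k$-factor-critical graph has minimum degree $k+1$. This was known for $k\in\{1,n-2,n-4,n-6\}$ [6], for $k=2$ [9], for $k\in\{n-8,n-10\}$ [10], and for claw-free [8] and planar [12] graphs.

### New results

We prove all three conjectures. An edge $e$ of a $(k+1)$-connected $k$-factor-critical graph $G$ is *critical* if $G-e$ is not $(k+1)$-connected or is not $k$-factor-critical.

**Theorem A.** *Let $G$ be $(k+1)$-connected and $k$-factor-critical. Every cycle of critical edges contains a vertex of degree $k+1$. If all edges are critical, then at least $(kn+2)/(2k+1)$ vertices have degree $k+1$.*

The case $k=2$ proves the Norine–Thomas conjecture.

**Theorem B.** *The noncubic vertices of a minimal brick induce a forest. Every minimal brick has at least $(2n+2)/5$ cubic vertices.*

**Theorem C.** *Every minimal $k$-factor-critical graph has minimum degree $k+1$.*

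**Theorem D.** *Every minimal brick has two adjacent cubic vertices.*

Theorem A is the matching analogue of Mader's cycle theorem for vertex-connectivity [15]. Forest theorems of this kind were known for minimal braces (Lou [14]) and for certain edges of claw-free graphs [8].

From Mader's work I borrow the ideas of comparing the sides of two separators at a common vertex and of choosing an extremal side. The new ingredient is a weighted count that lets two Tutte sets of unbounded size be compared as if they were separators of size $k$. No generation theorem is used.

## 2. Barriers and certificates

We identify components with their vertex sets. We write $o(H)$ for the number of odd components of $H$. The *neighbours* of a set $X$ are the vertices outside $X$ adjacent to a vertex of $X$, and they form the set $N(X)$.

Tutte's theorem says that a graph $H$ of even order with no perfect matching has a set $A$ with $o(H-A)\ge|A|+2$. We also use these standard facts [5, 17].

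- A $k$-factor-critical graph is $k$-connected and has minimum degree at least $k+1$.
- A graph $G$ with $n>k$ and $n\equiv k \pmod 2$ is $k$-factor-critical if and only if $o(G-S)\le|S|-k$ whenever $|S|\ge k$.

Let $G$ be $k$-factor-critical. These facts give:

**(E)** If $G-S$ is disconnected, then $|S|\ge k+o(G-S)$.

A *barrier for* an edge $e$ is a set $S$ with $|S|\ge k$ and $o(G-e-S)>|S|-k$. Thus $e$ has a barrier exactly when $G-e$ is not $k$-factor-critical.

We always have $o(G-e-S)\equiv|S|-k\pmod 2$, and deleting an edge raises the number of odd components by at most two. So for a barrier $S$, the graph $G-e-S$ has exactly $|S|-k+2$ odd components, and $e$ joins two of them. There are too many of them to be matched into $|S|-k$ vertices, so:

**(F)** If $W$ is a $k$-subset of a barrier for $e$, then every perfect matching of $G-W$ contains $e$.

Suppose that $G$ is also $(k+1)$-connected. Then $G-e$ is $k$-connected. A *certificate for* $e$ is a barrier for $e$, or a $k$-set $S$ such that $G-e-S$ is disconnected. An edge is critical exactly when it has a certificate. If a certificate $S$ has size $k$, then $G-e-S$ has exactly two components and $e$ joins them.

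Let $S$ be a barrier or a certificate for $e$. An odd component of $G-e-S$ containing no end of $e$ is *ordinary*. There are exactly $|S|-k$ ordinary components. Each is a component of $G-S$ and contains no neighbour of an end of $e$.

## 3. The cycle theorem

**Lemma 1.** *Let $G$ be $(k+1)$-connected and $k$-factor-critical. Let $e=ax$ and $f=ay$ be distinct critical edges, where $\deg a\ge k+2$. Let $S$ and $T$ be certificates of minimum size for $e$ and $f$, respectively. Let $X_a,X_x$ be the components of $G-e-S$ containing $a,x$. Let $Y_a,Y_y$ be the components of $G-f-T$ containing $a,y$. Then*
$$|X_a|+|Y_a|\ \ge\ |X_x|+|Y_y|+2 .$$

*Proof.* Call the components of $G-e-S$ *rows* and those of $G-f-T$ *columns*. Note that $y\in X_a\cup S$ and $x\in Y_a\cup T$. Put $U=S\cap T$. For a row $X$ and a column $Y$, the neighbours of $X\cap Y$ in $G-e-f$ lie in
$$U\cup(X\cap T)\cup(Y\cap S).\tag{1}$$

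No matching contains both $e$ and $f$. By (F), if $|U|\ge k$ then $S$ and $T$ are not both barriers, so one of them has size $k$. Hence $h:=k-|U|\ge0$.

Define weights
$$p(X)=|X\cap T|-\#\{\text{ordinary columns contained in }X\},$$
$$q(Y)=|Y\cap S|-\#\{\text{ordinary rows contained in }Y\}.$$
Write $p_a,p_x,q_a,q_y$ for the weights of $X_a,X_x,Y_a,Y_y$.

An ordinary column contains none of $a,x,y$. If it lies in $X$, it is therefore a component of $G-(U\cup(X\cap T))$, a graph that also contains $a$. So (E) gives $p(X)\ge h$ whenever $X$ contains an ordinary column. By this and symmetry,
$$\min(h,|X\cap T|)\le p(X)\le|X\cap T|,\qquad \min(h,|Y\cap S|)\le q(Y)\le|Y\cap S|.\tag{2}$$
In particular, a weight smaller than $h$ equals the size of the corresponding intersection.

Let $\rho$ be the number of ordinary rows meeting $T$, and $\sigma$ the number of ordinary columns meeting $S$. Each of the other $|S|-k-\rho$ ordinary rows lies in a column, and symmetrically for columns. Therefore
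$$\sum_Yq(Y)=h+\rho,\qquad\sum_Xp(X)=h+\sigma.\tag{3}$$

**Claim 1.** $p_a+q_a\ge h$.

By (2) it suffices to show that $L=U\cup(X_a\cap T)\cup(Y_a\cap S)$ has at least $k$ vertices. If $X_a\cap Y_a=\{a\}$, this follows from (1) and $\deg a\ge k+2$. Otherwise $L\cup\{a\}$ separates $(X_a\cap Y_a)\setminus\{a\}$ from $x$ in $G$, and it follows from $(k+1)$-connectivity.

**Claim 2.** *If $Y_y\cap S=\emptyset$, then $Y_y\subseteq X_a$ and $p_a\ge h$, with equality only if $T\subseteq U\cup X_a$. The symmetric statement holds if $X_x\cap T=\emptyset$.*

The set $Y_y\cup\{a\}$ is connected in $G-e-S$, so it lies in $X_a$. Hence $Y_y$ contains no end of $e$, and it is a component of $G-f-T^*$, where $T^*=U\cup(X_a\cap T)$. As $G-f$ is $k$-connected, $|T^*|\ge k$. So $p_a\ge h$ by (2).

Suppose $p_a=h$. Then $|T^*|=k+r$, where $r$ is the number of ordinary columns in $X_a$. If $r=0$, then $T^*$ is a certificate for $f$. If $r>0$, then $T$ is a barrier and $Y_y$ is odd. In that case $o(G-f-T^*)\ge r+1$, so again $T^*$ is a certificate. By minimality $T=T^*$, proving the claim.

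Suppose first that $h=0$. By symmetry we may assume $T=U$. Then $\rho=0$, so $q_a=0$ by (2) and (3). Since $X_x\cap T=\emptyset$, Claim 2 gives $X_x\subseteq Y_a$ and $S\subseteq U\cup Y_a$. Hence $Y_y\cap S=\emptyset$, and so $Y_y\subseteq X_a$. Both inclusions miss $a$, and the lemma follows.

Now let $h\ge1$. Each row counted by $\rho$ and each column counted by $\sigma$ has weight at least one. Adding the two equations (3) gives
$$p_a+q_a+p_x+q_y\le2h,\tag{4}$$
and, for every column $Y\notin\{Y_a,Y_y\}$,
$$p_a+q_a+p_x+q_y+q(Y)\le2h+1.\tag{5}$$
By (4) and Claim 1, $p_x+q_y\le h$.

**Claim 3.** *$X_x\subseteq Y_a\cup T$ and $p_x=|X_x\cap T|$. Symmetrically, $Y_y\subseteq X_a\cup S$ and $q_y=|Y_y\cap S|$.*

If $X_x\cap T=\emptyset$, this follows from Claim 2 and (2). So assume that $X_x$ meets $T$, whence $p_x\ge1$. Then
$$p_a+q_a+q_y\ge h+1 .$$
Indeed, if $Y_y$ meets $S$, this follows from Claim 1 and $q_y\ge1$. Otherwise Claim 2 gives $p_a\ge h+1$.

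Now (4) gives $p_x<h$, so $p_x=|X_x\cap T|$. For every column $Y\ne Y_a$ we have $p_x+q(Y)\le h$. This was shown above for $Y_y$, and follows from (5) for the other columns. Thus $q(Y)<h$, so $q(Y)=|Y\cap S|$, and the set (1) for $X_x\cap Y$ has at most $k$ vertices.

The set $X_x\cap Y$ contains none of $a,x,y$. If it were nonempty, these at most $k$ vertices would separate it from $a$ in $G$. So it is empty, proving the claim.

Finally, $p_x+q_y\le h\le|X_a\cap T|+|Y_a\cap S|$. By Claim 3,
$$|X_x|+|Y_y|=|X_x\cap Y_a|+|Y_y\cap X_a|+p_x+q_y\le|Y_a\setminus\{a\}|+|X_a\setminus\{a\}|.\qquad\square$$

**Proof of Theorems A and B.** Suppose that $C$ is a cycle of critical edges whose vertices all have degree at least $k+2$. Fix a minimum certificate $S_e$ for each edge $e$ of $C$. For $e=uv$, put $\varphi(e,u)=|K_u|-|K_v|$, where $K_u,K_v$ are the components of $G-e-S_e$ containing $u,v$.

The two values of $\varphi$ at an edge of $C$ sum to zero. By Lemma 1, the two values at a vertex of $C$ sum to at least two. Summing around $C$ gives a contradiction.

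Now suppose that all edges are critical. Let $m$ be the number of vertices of degree $k+1$. We may assume $m<n$. The other vertices induce a forest, and summing their degrees gives
$$(k+2)(n-m)\le2(n-m-1)+(k+1)m .$$
Thus $(2k+1)m\ge kn+2$. $\square$

## 4. The Favaron–Shi conjecture

**Proof of Theorem C.** Suppose that $G$ is minimal $k$-factor-critical with minimum degree at least $k+2$. By Theorem A, $G$ is not $(k+1)$-connected.

Choose a separator $W$ of size $k$ and a component $F$ of $G-W$ with $|F|$ minimum. Put $F'=V(G)\setminus(F\cup W)$, so that $|F'|\ge|F|$. Every component of $G-W$ is even by (E), and has neighbourhood $W$ by $k$-connectivity.

Let $H$ be obtained from $G[F\cup W]$ by making $W$ a clique.

*The graph $H$ is $k$-factor-critical.* Delete $k$ vertices of $H$ from $G$ and take a perfect matching. An even number of vertices of $W$ are matched into $F'$, and these can instead be paired inside the clique.

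*The graph $H$ is $(k+1)$-connected.* A separator of size at most $k$ would leave a component contained in $F$, with the same neighbours in $G$ as in $H$. By the choice of $F$, this component is $F$ and the separator is $W$. But $H-W$ is connected.

The graph $G[F]$ has minimum degree at least two, so it contains a cycle. By Theorem A, some edge $e=uv$ of this cycle is not critical in $H$. Let $S$ be a barrier for $e$ in $G$ of minimum size. Put
$$U=S\cap W,\qquad Q=S\cap F,\qquad Q'=S\cap F',\qquad h=k-|U|.$$

We have $Q'\neq\emptyset$. Otherwise either $W\subseteq S$ and $F'$ is a union of even components of $G-e-S$, or $F'\cup(W\setminus S)$ lies in a single component. In both cases $o(H-e-S)=o(G-e-S)$, so $e$ would be critical in $H$. By the minimality of $S$, it follows that
$$U\cup Q\text{ is not a barrier for }e\text{ in }G.\tag{6}$$

Let $r$, $r'$ and $\rho$ be the numbers of ordinary components of $G-e-S$ that lie in $F$, lie in $F'$ and meet $W$, respectively. Put $q=|Q|-r$ and $q'=|Q'|-r'$. Then $q+q'=h+\rho$. By (E), $q\ge h$ if $r>0$, and $q'\ge h$ if $r'>0$.

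For a component $X$ of $G-e-S$, put $p(X)=|X\cap W|$. These numbers sum to $h$. Let $K_u,K_v$ be the components containing $u,v$, and write $p_u=p(K_u)$ and $p_v=p(K_v)$. Each component counted by $\rho$ has $p(X)\ge1$. Hence, with $X$ any component other than $K_u,K_v$,
$$q+q'+p_u+p_v\le2h,\qquad q+q'+p_u+p_v+p(X)\le2h+1.\tag{7}$$

We claim that
$$q+p_u\ge h+1,\qquad q+p_v\ge h+1,\qquad q+p_u+p_v\ge h+2.\tag{8}$$

The set $U\cup Q\cup(K_u\cap W)$ separates $K_u\cap F$ from $v$ in the $(k+1)$-connected graph $H-e$. This gives the first inequality when $r=0$. When $r>0$, it can fail only if $q=h$ and $p_u=0$. Then $K_u\subseteq F$ and $|U\cup Q|=k+r$, while $G-e-(U\cup Q)$ has at least $r+1$ odd components. This contradicts (6). The second inequality is symmetric.

Given the first two, the third can fail only if $p_u=p_v=0$ and $q=h+1$. Then $K_u,K_v\subseteq F$ and $|U\cup Q|=k+r+1$, while $G-e-(U\cup Q)$ has at least $r+2$ odd components. This also contradicts (6), so (8) holds.

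By (7) and (8), $q'\le h-2$. Hence $r'=0$ and $q'=|Q'|$. The same inequalities give $|Q'|+p(X)\le h-1$ for every component $X$, including $K_u$ and $K_v$.

The neighbours of $X\cap F'$ in $G$ lie in $U\cup Q'\cup(X\cap W)$, which has at most $k-1$ vertices. As $G$ is $k$-connected, $X\cap F'=\emptyset$ for every $X$. So $F'=Q'$, and
$$|F'|\le h-1-p_u<q\le|F|.$$
This contradicts the choice of $F$. $\square$

## 5. Lovász's conjecture

In this section $k=2$. A graph is *factor-critical* if deleting any one vertex leaves a graph with a perfect matching; this includes a single vertex. Such a graph stays connected when an edge is deleted. We need two standard consequences of Tutte's theorem.

**(T1)** A graph $K$ of odd order that is not factor-critical has a nonempty set $A$ with $o(K-A)\ge|A|+1$.

To see this, apply Tutte's theorem to a subgraph $K-w$ with no perfect matching. It follows that if $T$ is an inclusion-maximal barrier for $f$, then all components of $G-f-T$ are factor-critical. Otherwise we could add to $T$ such a set $A$, or a vertex of an even component.

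**(T2)** If no matching of a graph $H$ covers a set $O\subseteq V(H)$, then for some $A$ the graph $H-A$ has more than $|A|$ odd components contained in $O$.

To see this, add a vertex if the order is odd, make the vertices outside $O$ a clique, and apply Tutte's theorem.

**For the rest of this section, suppose that $G$ is a minimal brick in which no two cubic vertices are adjacent.**

**Lemma 2.** (i) *Every nonempty set $A$ of cubic vertices has $|N(A)|\ge|A|+2$.*

(ii) *Let $B$ be a nonempty set of noncubic vertices, each with at least three cubic neighbours. Let $A$ be the set of cubic neighbours of $B$. Then $|A|\ge|B|+1$. If equality holds, each vertex of $B$ has exactly three cubic neighbours.*

*Proof.* For (i), note that $|N(A)|\ge3$ and that the vertices of $A$ are isolated in $G-N(A)$.

For (ii), put $d=|A|-|B|$, and let $m$ be the number of edges from $A$ to vertices outside $B$. By (i), $m\ge d+2$. Counting degrees gives $m\le3d$, with equality only if each vertex of $B$ has exactly three cubic neighbours. Both assertions follow. $\square$

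Call an edge *heavy* if both its ends are noncubic. A heavy edge is a *twin edge* if its ends have degree four and have three common cubic neighbours. A twin edge meets no other heavy edge. Let $\mathcal E$ be the set of heavy edges that are not twin edges.

Some vertex is incident with two heavy edges. Otherwise Lemma 2(ii) gives more cubic than noncubic vertices, contrary to Lemma 2(i). These two edges belong to $\mathcal E$.

### 5.1. An extremal choice

Choose $e\in\mathcal E$, a certificate $S$ for $e$, and a component $Z$ of $G-e-S$, with $|Z|$ maximum. Lemma 1, applied to two adjacent heavy edges, shows that $|Z|\ge2$. We define a family $\mathcal K$ of $|S|-1$ components of $G-e-S$, with union $I$, as follows.

- **Even case:** $S$ is not a barrier. Then $|S|=2$ and $G-e-S$ has two even components, $Z$ and $I$. Put $\mathcal K=\{I\}$.
- **Odd case:** $S$ is a barrier. Let $\mathcal K$ consist of $|S|-1$ odd components other than $Z$. Keeping $e$ and $Z$ fixed, choose the barrier $S$ and the family $\mathcal K$ so that $|I|$ is minimum.

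In both cases we can write $e=uv$ with $u\in I$. Put $R=V(G)\setminus(S\cup I)$, so that $Z\subseteq R$.

**Lemma 3.** (i) *In the odd case, the members of $\mathcal K$ are factor-critical. Moreover, the union of any nonempty proper subfamily $\mathcal K'$ has at least $|\mathcal K'|+2$ neighbours in $G-e$.*

(ii) *Every vertex of $S$ has at least two neighbours in $I$.*

*Proof.* (i) If a member is not factor-critical, (T1) lets us enlarge $S$ and shrink $I$. If $\mathcal K'$ has too few neighbours, they lie in a set $S'\subseteq S$ of size $|\mathcal K'|+1$. This set is a barrier for $e$. By the maximality of $|Z|$, the set $Z$ is still a component of $G-e-S'$. So $(S',\mathcal K')$ contradicts the minimality of $|I|$.

(ii) Suppose $|S|\ge3$. If some $s\in S$ had neighbours in at most one member of $\mathcal K$, a subfamily of $|S|-2$ members would violate (i).

Suppose $S=\{s,t\}$, so that $R=Z$ and $v\in Z$. As $\deg u\ge4$, the set $I\setminus\{u\}$ is nonempty. By 3-connectivity, $s$ has a neighbour $s'\in I\setminus\{u\}$ and a neighbour in $Z$. If $s'$ were its only neighbour in $I$, then $\{s',t\}$ would be a certificate for $e$ with a component containing $Z\cup\{s\}$. This contradicts the choice of $Z$. $\square$

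In the odd case, let $K_u,K_v$ be the components of $G-e-S$ containing $u,v$. Let $O$ be the union of the ordinary components. For any 2-set $W\subseteq S$, a perfect matching of $G-W$ matches exactly one vertex of $S\setminus W$ into each ordinary component. Hence:

**(P)** The perfect matchings of $G-W$ are exactly the unions of $\{e\}$, a perfect matching of $G[(K_u\cup K_v)\setminus\{u,v\}]$, a perfect matching of $G[O\cup(S\setminus W)]$, and perfect matchings of the even components of $G-e-S$.

In either case $Z$ has at least three neighbours, at most one of which is outside $S$. Fix distinct $s_1,s_2\in S\cap N(Z)$. If $Z$ is ordinary, choose them so that each $G[Z\cup\{s_i\}]$ has a perfect matching. To do so, let $s_1$ be the vertex matched into $Z$ for some $W$, and obtain $s_2$ from a set $W$ containing $s_1$.

Fix a perfect matching $M$ of $G-\{s_1,s_2\}$. In the odd case, $e\in M$.

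### 5.2. The heavy edges at $I$

**Lemma 4.** *If $f\in\mathcal E\setminus\{e\}$ has an end in $I$, then $f\in M$ and $f$ is not incident with $u$.*

*Proof.* Both ends of $f$ lie in $I\cup S$. In the odd case it suffices to prove $f\in M$.

Suppose that $f$ has a certificate $T$ disjoint from $Z$. By maximality, $Z$ is a component of $G-f-T$, so $N(Z)\subseteq T$. Thus $|T|\ge3$, and $T$ is a barrier containing $s_1,s_2$. By (F), $f\in M$. In the even case $u\in N(Z)\subseteq T$, so $u$ is not an end of $f$.

We may therefore assume that **every certificate for $f$ meets $Z$**. This has three consequences.

**(H1)** Let $A$ be disjoint from $Z$. Suppose that $G-f-A$ has $r\ge1$ components disjoint from $Z$, where either $r=1$ or all $r$ are odd. Then $|A|\ge r+2$.

Indeed, $|A|\ge2$ because $G-f$ is 2-connected, and $A$ would be a certificate if $|A|\le r+1$. In particular:

**(H2)** A nonempty subset of $I$ containing no end of $e$ has at least three neighbours in $G-f$.

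**(H3)** A nonempty subset $C$ of a member of $\mathcal K$ has at least two neighbours in $G-e-f$.

For (H3), note that $C$ contains at most one end of $e$. If $C$ consists of that end, use that its degree is at least four. Otherwise remove that end, if present, and apply (H2).

Let $T$ be an inclusion-maximal barrier for $f$ if one exists, and any certificate for $f$ otherwise. Put $U=S\cap T$.

**Case 1: $|U|\ge2$.**

Since $T$ meets $Z$, it has at least three vertices and is a barrier. Take a 2-set $W\subseteq U$. Every perfect matching of $G-W$ contains $f$.

In the even case, $W=S$, and these matchings are the unions of perfect matchings of $G[I]$ and $G[Z]$. So $G[I]-f$ has no perfect matching, and there is $A\subseteq I$ with $o(G[I]-f-A)\ge|A|+2$. The set $Z$ is even and is joined to $I$ only by $e$. Hence $S\cup A$ is a barrier for $f$ disjoint from $Z$, a contradiction.

Consider the odd case. If $f$ has an end in $K_u\cup K_v$, then by (P) it lies in every perfect matching of $G[(K_u\cup K_v)\setminus\{u,v\}]$. So $f\in M$.

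Otherwise $f$ has an end in $O$. A matching of $G-f-W$ covering $O$ would contain a perfect matching of $G[O\cup(S\setminus W)]$. By (P), this would extend to a perfect matching of $G-W$ avoiding $f$. So there is no such matching. By (T2), there is $A\supseteq W$ such that $G-f-A$ has at least $|A|-1$ odd components contained in $O$. In particular, $A$ is a barrier for $f$.

Suppose that $t$ of these components lie in $Z$. The others are components of $G-f-(A\setminus Z)$. Since $A\setminus Z$ is not a barrier for $f$, we have $t>|A\cap Z|$. In particular, $Z$ is ordinary. A perfect matching of $G[Z\cup\{s_i\}]$ matches these $t$ components to $t$ distinct vertices of $A$, so $s_i\in A$ for $i=1,2$. By (F), $f\in M$.

**Case 2: $|U|\le1$.**

We show that this case is impossible. Put $h=2-|U|$. The *rows* are now the members of $\mathcal K$ together with $R$. There are $|S|$ of them, and $e$ is the only edge between different rows. The *columns* are the components of $G-f-T$. There are $|T|$ of them. Either all columns are factor-critical, or there are two and both are even. At most one column contains an end of $e$.

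*Step 1. A row disjoint from $T$ lies in a column, and a column disjoint from $S$ lies in a row.*

The row $R$ meets $T$. Factor-critical rows and columns stay connected when an edge is deleted, so the assertion holds for them. In the even case $G[I]-f$ is connected, since otherwise a component of it avoiding $u$ would violate (H2).

Finally, let $Y$ be an even column that avoids $S$ and lies in no row. Then $Y$ contains $u$. Let $K$ be the row containing $u$. The neighbours of $Y\cap K$ in $G-e-f$ lie in $T\setminus Z$, which has at most one vertex. This violates (H3).

*Step 2. Weights.* Put
$$p(X)=|X\cap T|-\#\{\text{columns contained in }X\},$$
$$q(Y)=|Y\cap S|-\#\{\text{rows contained in }Y\}.$$
Call a row *exceptional* if it contains a column that contains an end of $e$. Call a column *exceptional* if it contains a row that contains an end of $e$. We claim that exceptional rows and columns have weight at least $h-1$, and that all others satisfy
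$$p(X)\ge\min(h,|X\cap T|),\qquad q(Y)\ge\min(h,|Y\cap S|).\tag{9}$$

Let $X$ be a row, and put $A=U\cup(X\cap T)$. Let $r$ be the number of columns that lie in $X$ and contain no end of $e$. They are components of $G-f-A$. Some column meets $S$, so if $r\ge2$ then they are all odd.

If $r\ge1$, then $|A|\ge r+2$. For $X\in\mathcal K$ this is (H1). For $X=R$ the columns are components of $G-A$, and we use (E) or 3-connectivity.

This proves the claim for $X$, unless $X$ is exceptional and $r=0$. In that case we need $|A|\ge2$. The column in $X$ has all its neighbours in $G-e-f$ inside $A$. So we use (H3) if $X\in\mathcal K$, and the 2-connectivity of $G-e$ if $X=R$.

Now let $Y$ be a column, and put $A=U\cup(Y\cap S)$. Let $\mathcal K'\subseteq\mathcal K$ be the family of rows in $Y$, which we may assume is nonempty.

- If $Y$ is not exceptional, these rows are odd components of $G-f-A$, and (H1) gives $q(Y)\ge h$.
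- If $Y$ is exceptional and $\mathcal K'\ne\mathcal K$, their union has at most one neighbour in $G-e$ outside $A$, namely an end of $f$. Lemma 3(i) gives $q(Y)\ge h-1$.
- If $\mathcal K'=\mathcal K$, then Lemma 3(ii) gives $A=S$, so $q(Y)=h-1$.

*Step 3. Among all rows and columns, at most one is exceptional.*

At most one column contains an end of $e$. So there is at most one exceptional row $X$ and at most one exceptional column $Y$. If both existed, then $Y\subseteq X$. Hence $Y\cap S=\emptyset$ and $q(Y)<0$, contrary to Step 2.

*Step 4. We have $U=\emptyset$. Each nonexceptional row contains at most one vertex of $T$, and each nonexceptional column contains at most one vertex of $S$.*

Call a row *active* if it meets $T$, and a column *active* if it meets $S$. By Step 2, inactive rows and columns have weight zero. By Step 1, $\sum_X p(X)$ is the number of active columns minus $|U|$, and symmetrically for $\sum_Y q(Y)$. Therefore
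$$\sum_{X\text{ active}}(p(X)-1)+\sum_{Y\text{ active}}(q(Y)-1)=-2|U|.$$

If $|U|=1$, then Steps 2 and 3 show that the left side is at least $-1$, a contradiction. So $U=\emptyset$ and $h=2$. Every term is now nonnegative, and hence zero. The assertion follows from (9).

*Step 5. We have $u\in T$ and $v\in R$. No column and no member of $\mathcal K$ is exceptional.*

If $R$ is exceptional, then $v$ lies in a column contained in $R$. So $u\in T$, and Step 3 gives the rest.

Otherwise $R\cap T$ is a single vertex $w$. Since $|Z|\ge2$, some column $Y$ meets $R$. The neighbours of $Y\cap R$ in $G$ lie in $\{w\}\cup(Y\cap S)$, together with $u$ if $v\in Y\cap R$. There are at least three of them. So $Y$ meets $S$, and either $Y$ is exceptional or $v\in Y\cap R$.

In both cases $Y$ contains an end of $e$. Hence $Y$ is the only column meeting $R$. It contains $R\setminus\{w\}$ and a vertex of $S$. Since $f\in\mathcal E$, we have $|Y|\le|Z|\le|R|$, which forces $Y\cap I=\emptyset$.

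Thus $Y$ is not exceptional, $v\in Y\cap R$, and $u\in T$. The only column containing an end of $e$ is $Y$, and it lies in no row. So nothing is exceptional, and Step 5 is proved.

Finally, take an end of $f$ in $I$. Let $X\in\mathcal K$ be its row and $Y$ its column. By Step 5, $X\cap Y$ contains no end of $e$. Its neighbours in $G-f$ therefore lie in $(X\cap T)\cup(Y\cap S)$. By Steps 4 and 5, this set has at most two vertices, contrary to (H2). $\square$

### 5.3. Proof of Theorem D

Let $B$ be the set of noncubic vertices in $I$, so that $u\in B$. Let $A$ be the set of cubic neighbours of $B$, and let $S_3$ be the set of cubic vertices in $S$. As $e$ is heavy, $A\subseteq I\cup S_3$.

By Lemma 4, each vertex of $B$ is incident with at most one heavy edge. Here we use that twin edges meet no other heavy edges, and that $e\in M$ in the odd case. So Lemma 2(ii) applies, and
$$|A|\ge|B|+1.\tag{10}$$

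**Even case.** Let $C=I\setminus B$. The matching $M$ matches $I$ within itself, and $C$ is independent. So $|B|-|C|$ is even and nonnegative. By (10), $|C|+|S_3|\ge|B|+1$. Hence $|C|=|B|>0$ and $S_3\ne\emptyset$. But then $N(C)\subseteq B\cup(S\setminus S_3)$ has at most $|C|+1$ vertices, contrary to Lemma 2(i).

**Odd case.** Suppose that $t$ members of $\mathcal K$ are single cubic vertices. These vertices are not in $A$, and their neighbours lie in $S\setminus S_3$.

Each of the other $|S|-1-t$ members has more noncubic than cubic vertices. Indeed, it contains a noncubic vertex, and deleting that vertex leaves a graph with a perfect matching. Therefore
$$|B|+1\le|A|\le|B|-(|S|-1-t)+|S_3|,\tag{11}$$
which gives $|S\setminus S_3|\le t$. By Lemma 2(i), $t=0$. So all vertices of $S$ are cubic, and equality holds throughout (11). Consequently:

- each $K\in\mathcal K$ has exactly one more noncubic vertex than cubic vertices;
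- each vertex of $B$ has exactly three cubic neighbours, and so is incident with exactly one heavy edge.

Let $K\in\mathcal K$. Exactly one edge of $M$ leaves $K$. It is $e$ or it goes to $S$, so its end in $K$ is noncubic. The rest of $K$ has equally many cubic and noncubic vertices, so $M$ has no heavy edge inside $K$. By Lemma 4, every noncubic vertex of $K$ other than an end of $e$ lies on a twin edge inside $K$. Let $j$ be the number of these twin edges.

The three neighbours of a cubic vertex of $K$ are noncubic vertices of $K$. They include both ends of a twin edge or neither. So, by parity, they include an end of $e$.

If $K$ contained no end of $e$, it would have no cubic vertices and $2j$ noncubic vertices, although $|K|$ is odd. So $K$ contains exactly one end $z$ of $e$. It has $2j+1$ noncubic vertices and $2j$ cubic vertices, and the latter are all adjacent to $z$. Thus $j\le1$.

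If $j=1$, then $K\setminus\{z\}$ consists of the ends of a twin edge and two of their common neighbours. Its only neighbours are $z$ and the third common neighbour. These two vertices separate it from the other end of $e$, contrary to 3-connectivity. Hence $j=0$ and $K=\{z\}$.

So every member of $\mathcal K$ is $\{u\}$ or $\{v\}$. The vertex $u$ has three neighbours in $S$, and $|\mathcal K|=|S|-1$. It follows that $\mathcal K=\{\{u\},\{v\}\}$ and $|S|=3$, and that both $u$ and $v$ are adjacent to all of $S$. Thus $e$ is a twin edge, contrary to $e\in\mathcal E$. $\square$

## 6. The best constant

I do not determine the best constant in Theorem B, but it is at most $1/2$.

Let $J_m$ have vertices $w_1,\dots,w_{m+2}$ with the edges $w_iw_{i+3}$ for $1\le i<m$. Add vertices $t_1,\dots,t_m$, with $t_i$ adjacent to $w_i,w_{i+1},w_{i+2}$. Add an edge $xy$, with $x$ joined to $w_1,w_3$ and $y$ joined to $w_2,w_3$. Add an edge $x'y'$, with $x'$ joined to $w_m,w_{m+2}$ and $y'$ joined to $w_{m+1},w_{m+2}$.

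The graph $J_1$ is the brick $G_2$ of [16, Section 4]. After renaming $x',y'$ as $w_{m+3},t_{m+1}$, the graph $J_{m+1}$ is a quasiquadratic extension of $J_m$ with base $w_{m+3}w_{m+2}$. A quasiquadratic extension of a brick is a brick [16, Section 3], so every $J_m$ is a brick.

Each edge $w_iw_{i+3}$ has the certificate $\{w_{i+1},w_{i+2}\}$, and every other edge has a cubic end. So $J_m$ is a minimal brick with $2m+6$ vertices, of which $m+O(1)$ are cubic. The best constant in the Norine–Thomas conjecture therefore lies between $2/5$ and $1/2$.

## References

1. H. Bruhn and M. Stein, Minimal bricks have many vertices of small degree, *European J. Combin.* 36 (2014), 261–269.
2. M. H. de Carvalho, C. L. Lucchesi and U. S. R. Murty, How to build a brick, *Discrete Math.* 306 (2006), 2383–2410.
3. G. Chen, X. Feng and F. Lu, Existence of adjacent cubic vertices in minimal bricks (2026); results as quoted in [4].
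4. G. Chen and Y. Ma, Claw-free minimal bricks, arXiv:2611.13439.
5. O. Favaron, On $k$-factor-critical graphs, *Discuss. Math. Graph Theory* 16 (1996), 41–51.
6. O. Favaron and M. Shi, Minimally $k$-factor-critical graphs, *Australas. J. Combin.* 17 (1998), 89–97.
7. X. Feng, On a Norine–Thomas conjecture concerning minimal bricks, *J. Graph Theory*; results as quoted in [4].
8. J. Guo, Q. Li, F. Lu and H. Zhang, The minimum degree of minimal $k$-factor-critical claw-free graphs, arXiv:2311.15821.
9. J. Guo, H. Wu and H. Zhang, Cubic vertices of minimal bicritical graphs, arXiv:2305.06503.
10. J. Guo and H. Zhang, Minimally $k$-factor-critical graphs for some large $k$, arXiv:2207.03120; Minimum degree of minimal $(n-10)$-factor-critical graphs, arXiv:2211.02933.
11. X. He and F. Lu, The cubic vertices of solid minimal bricks, *Discrete Math.* (2024).
12. Q. Li, F. Lu and H. Zhang, On minimal $k$-factor-critical planar graphs, arXiv:2511.08137.
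13. F. Lin, L. Zhang and F. Lu, The cubic vertices of minimal bricks, *J. Graph Theory* 76 (2014).
14. D. Lou, On the structure of minimally $n$-extendable bipartite graphs, *Discrete Math.* 202 (1999), 173–181.
15. W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenhängenden Graphen, *Arch. Math.* 23 (1972), 219–224.
16. S. Norine and R. Thomas, Minimal bricks, *J. Combin. Theory Ser. B* 96 (2006), 505–513; corrected version, arXiv:1907.00305.
17. Q. Yu, Characterizations of various matching extensions in graphs, *Australas. J. Combin.* 7 (1993), 55–64.
18. Y. Zhang and X. Wang, Cubic vertices in minimal braces, arXiv:2610.06933v1.
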